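\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{geometry}
\usepackage{parskip}
\usepackage{epigraph}
\usepackage[colorlinks,linkcolor=black,citecolor=blue,urlcolor=cyan]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Coro}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{RMK}[Thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[Capacities and the product formula]{Capacities and the product formula\\ A counterexample from one symplectic embedding}
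\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Zhang recently disproved the product formula for the capacities $\widehat c_k$ coming from the Chiu--Tamarkin complex. They found a smooth concave toric domain $X\subset\bR^6$ with $\widehat c_5(X\times D(2))\leq 9$, while the formula predicts a larger value. Their proof rests on a chain model for the equivariant complex of an arbitrary toric domain.

We give a short proof of their theorem that uses only monotonicity and the values of the capacities on ellipsoids. The upper bound comes from an explicit symplectic embedding of $X\times D(2)$ into an ellipsoid. The same proof disproves the formula for the Ekeland--Hofer and Gutt--Hutchings capacities, and gives counterexamples for every $k\geq3$.
\end{abstract}
\maketitle

\epigraph{Simplify, simplify.}{Henry David Thoreau, \emph{Walden}}

\tableofcontents

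\section{Introduction}

Symplectic capacities turn rigidity statements, such as Gromov's non-squeezing theorem \cite{Gromov}, into numerical invariants. Several infinite sequences of capacities are defined in all dimensions. Ekeland and Hofer \cite{EH2} obtained $c_k^{EH}$ from the action functional, and Gutt and Hutchings \cite{GH} obtained $c_k^{GH}$ from equivariant symplectic homology. Microlocal sheaf theory gives Zhang's capacities $c_k$ \cite{Z24,Z23} and their variant $\widehat c_k$, due to Li and Zhang \cite{LZ}.

For any such sequence $(\fc_k)$, with $\fc_0=0$, one can ask whether the \emph{product formula}
\begin{equation}\label{eq: product}
\fc_k(U\times W)=\min_{i+j=k,\ i,j\geq0}\{\fc_i(U)+\fc_j(W)\}
\end{equation}
holds. The question goes back to Floer and Chekanov; see \cite[Section 1]{LZ} for its history. The formula is asserted for $c_k^{EH}$ in \cite{CHLS}. Gutt and Hutchings verified it for $c_k^{GH}$ on convex toric domains and left the general case open \cite[Remark 1.10]{GH}.

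Li and Zhang showed that \eqref{eq: product} is false for $\widehat c_5$ \cite[Theorem 1.8]{LZ}. They first construct a chain model for the equivariant Chiu--Tamarkin complex of every toric domain. They then express the complex of their product through a Mayer--Vietoris sequence of Koszul complexes of monomial ideals, and find a null-homotopy there. In this article we show that no complex of a product needs to be computed: the formula is already incompatible with the values of the capacities on ellipsoids.

\subsection{Main results}

For $a=(a_1,\dots,a_n)\in\bR_{>0}^n$, put
\[
E(a)=\Big\{z\in\bC^n \Bigm| \sum_i \pi|z_i|^2/a_i<1\Big\},\qquad D(r)=E(r)\subset\bC .
\]
Let $N_k(a)$ be the $k$-th smallest of the positive integer multiples of $a_1,\dots,a_n$, counted with repetition. We write $U\preceq V$ if a compactly supported Hamiltonian diffeomorphism of $\bC^n$ maps $U$ into $V$.

\begin{Def}\label{def: normalized}
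A \emph{normalized sequence} $(\fc_k)_{k\geq1}$ assigns numbers $\fc_k(U)$ to the bounded open sets $U\subset\bC^n$, for all $n\geq1$, in such a way that
\begin{itemize}
\item[(M)] $U\preceq V$ implies $\fc_k(U)\leq\fc_k(V)$;
\item[(N)] $\fc_k(E(a))=N_k(a)$.
\end{itemize}
We set $\fc_0=0$ and $N_0=0$.
\end{Def}

\begin{Thm}[Section \ref{section: six}]\label{thm: main}
There is a bounded smooth concave toric domain $X\subset\bR^6$ such that every normalized sequence satisfies
\[
\fc_5(X\times D(2))\leq 9<\tfrac{19}{2}<\min_{i+j=5}\{\fc_i(X)+\fc_j(D(2))\}.
\]
In particular, this holds for $\widehat c_k$, $c_k$, $c_k^{EH}$ and $c_k^{GH}$.
\end{Thm}

The case of $\widehat c_k$ is the theorem of Li and Zhang. Our domain $X$ is an inner smoothing of
\[
E(4,4,4)\cup E(10,\tfrac{10}{3},\tfrac{10}{3}).
\]
The lower bound is read off from these two ellipsoids. For the upper bound we show that, for every $T'>9$,
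\[
X\times D(2)\preceq E(T',T'/2,T'/2,S)\qquad\text{when $S$ is large}.
\]
The fifth capacity of the target is at most $T'$.

The same argument gives an uncountable family of examples in each dimension at least six.

\begin{Thm}[Section \ref{section: family}]\label{thm: family}
Let $n\geq2$ and $m\geq1$ be integers, and put $k=mn+1$. Let $A,r,\sigma$ be real numbers with
\begin{equation}\label{eq: parameters}
0<A\leq r<\sigma,\qquad A+m\sigma<mnr.
\end{equation}
Then there is a bounded smooth concave toric domain $X\subset\bR^{2n+2}$ such that every normalized sequence satisfies
\[
\fc_k(X\times D(r))\leq A+m\sigma+r<\min_{i+j=k}\{\fc_i(X)+\fc_j(D(r))\}.
\]
\end{Thm}

\begin{RMK}
Condition \eqref{eq: parameters} holds when $A$ is small and $\sigma$ is slightly larger than $r$. Taking $m=1$ and $n=k-1$, we see that \eqref{eq: product} fails for every $k\geq3$. All values of $n,m,A,r,\sigma$ allowed in the family of \cite[Remark 1.9]{LZ}, where $A$ is called $A_\sigma$, satisfy \eqref{eq: parameters}.
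\end{RMK}

\begin{RMK}
The theorem of Li and Zhang is an existence statement, and we prove it with a smaller domain than theirs. We make no claim about their particular domain. Their other results, including the chain model and the Weyl law, are neither used nor reproved here.
\end{RMK}

\subsection{Relation to earlier work}

The shape of the example is due to Li and Zhang \cite[Section 7.3]{LZ}. From them we take the union of two ellipsoids, the position of its corner, the disk $D(2)$, the number $9$ and the smoothing by a power mean. Our contribution is the observation that, for a suitable choice of the two ellipsoids, the upper bound is realized by an embedding.

Proposition \ref{prop: L} is a version, valid at all scales at once, of a known fact: the L-shaped domain $\{\pi|z_1|^2<a\}\cup\{\pi|z_2|^2<b\}$ embeds into any cylinder of area greater than $a+b$. This is due to Gutt, Hutchings and Ramos \cite{GHR}. Cristofaro-Gardiner and Hind \cite{CGH} gave an explicit construction in all dimensions. We derive our version from Traynor's description of toric domains as Lagrangian products \cite{Traynor}, in the form given by Schlenk \cite[Section 3.1]{Schlenk}. Adding further coordinates to such an embedding is in the spirit of Buse and Hind \cite{BH}.

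Lower bounds by inscribed ellipsoids are standard, see \cite{GH}. Capacities satisfying (N) are called $k$-normalized and are studied in \cite{BBLM,GR}. Finally, a recent preprint of Chen \cite{Chen} concerns Gutt--Hutchings capacities of products of convex domains. We have not been able to consult its text, and make no comparison with it.

\subsection{Convention}

We write $\zeta_i=\pi|z_i|^2$ and $\mu(z)=(\zeta_i)_i$. By a \emph{bounded smooth concave toric domain} we mean a set $\mu^{-1}(\Omega)$ with $\Omega=\{h<1\}$, where $h\colon\bR^n_{\geq0}\to\bR$ is concave, homogeneous of degree one, and smooth and positive away from the origin. Then $\Omega$ is bounded and $\bR^n_{\geq0}\setminus\Omega$ is convex. By Euler's identity, the boundary of $\mu^{-1}(\Omega)$ is smooth and transverse to the radial vector field.

\section{Some symplectic embeddings}

\subsection{From a disk to a strip}

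We begin with a standard lemma \cite{Traynor,Schlenk}, and include its proof.

\begin{Lemma}\label{lemma: strip}
For all $R,\delta>0$ there is a symplectic embedding $(x,y)\colon D(R)\to(0,\infty)\times(0,1)$ with $x(z)<\pi|z|^2+2\delta$.
\end{Lemma}

\begin{proof}
Fix an integer $N\geq R/\delta$. Choose smooth closed disks $\Delta_1,\dots,\Delta_N$, each in the interior of the next, such that $\Delta_i$ has area $i\delta$ and lies in $(0,(i+1)\delta)\times(0,1)$. Rounded rectangles close to $[0,i\delta]\times[0,1]$ will do. Let $f\colon\overline{D(N\delta)}\to\Delta_N$ be an orientation preserving diffeomorphism that takes each circle $C_i=\partial D(i\delta)$ to $\partial\Delta_i$.

Write $f^*\omega-\omega=d\alpha$. Stokes' theorem gives $\int_{C_i}\alpha=0$. After subtracting an exact form, we may therefore assume that $\alpha$ vanishes on every $TC_i$. Moser's vector field $V_\tau$, defined by $\iota_{V_\tau}(\omega+\tau\,d\alpha)=-\alpha$ for $\tau\in[0,1]$, is then tangent to every $C_i$. Precomposing $f$ with its time-one flow, we obtain a symplectic map that takes each $\overline{D(i\delta)}$ to $\Delta_i$. If $(i-1)\delta\leq\pi|z|^2<i\delta$, then $x(z)<(i+1)\delta\leq\pi|z|^2+2\delta$.
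\end{proof}

\subsection{From a product to an ellipsoid}

\begin{Prop}\label{prop: L}
For all $R,\kappa,\epsilon>0$ there is a symplectic embedding $(w_1,w_2)\colon D(R)\times D(R)\to\bC^2$ with
\[
\pi|w_1|^2<(1+\kappa)\min\{\zeta_1,\zeta_2/\kappa\}+\epsilon .
\]
\end{Prop}

\begin{proof}
Let $\delta>0$, and let $(x_i,y_i)$ be the image of $z_i$ under Lemma \ref{lemma: strip}. Choose a smooth function $g\colon\bR\to\bR$ with $0\leq g(\xi)-\min\{0,\xi/\kappa\}\leq\delta$. Set
\[
\xi=x_2-\kappa x_1,\qquad p=x_1+g(\xi),\qquad q=y_1+\kappa y_2,\qquad \theta=y_2-g'(\xi)\,q .
\]
These are global coordinates on $\bR^4$, since one recovers $x_1,x_2,y_2,y_1$ from them in this order. They are symplectic, because
\[
dp\wedge dq+d\xi\wedge d\theta=dx_1\wedge dq+d\xi\wedge dy_2=dx_1\wedge dy_1+dx_2\wedge dy_2 .
\]
We have $x_1+\min\{0,\xi/\kappa\}=\min\{x_1,x_2/\kappa\}$. So on the image of $D(R)\times D(R)$,
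\[
0<p\leq\min\{x_1,x_2/\kappa\}+\delta,\qquad 0<q<1+\kappa .
\]
Now put
\[
w_1=\sqrt{\frac{(1+\kappa)p}{\pi}}\,\exp\Big(\frac{2\pi i\,q}{1+\kappa}\Big),\qquad w_2=\xi+i\theta .
\]
The map $(p,q)\mapsto w_1$ is a symplectomorphism from $(0,\infty)\times(0,1+\kappa)$ onto the slit plane $\bC\setminus[0,\infty)$. Hence $(w_1,w_2)$ is a symplectic embedding. Since $\pi|w_1|^2=(1+\kappa)p$ and $x_i<\zeta_i+2\delta$, the estimate holds for small $\delta$.
\end{proof}

On $\bC^{n+1}$ we use coordinates $z_0,\dots,z_n$, and we abbreviate $s=\zeta_1+\dots+\zeta_n$.

\begin{Coro}\label{coro: upper}
Let $m\geq1$ be an integer and $A,r,T>0$. Let $X\subset\bC^{n+1}$ be a bounded open set on which
\begin{equation}\label{eq: criterion}
(1+r/A)\min\{\zeta_0,A\}+ms\leq T .
\end{equation}
Then for every $T'>T$ there is $S>0$ with
\[
X\times D(r)\preceq E(T',T'/m,\dots,T'/m,S).
\]
Consequently $\fc_{mn+1}(X\times D(r))\leq T$ for every normalized sequence.
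\end{Coro}

\begin{proof}
Choose $R$ so that the closure $K$ of $X\times D(r)$ lies in $P=D(R)^{n+2}$. Apply Proposition \ref{prop: L} to $z_0$ and the coordinate $z_{n+1}$ of the disk, with $\kappa=r/A$ and $\epsilon=(T'-T)/2$. This gives a symplectic embedding
\[
\Phi\colon P\to\bC^{n+2},\qquad \Phi(z_0,\dots,z_{n+1})=(w_1,z_1,\dots,z_n,w_2).
\]
On $X\times D(r)$ we have $\zeta_{n+1}/\kappa<A$, so \eqref{eq: criterion} gives $\pi|w_1|^2+ms<T+\epsilon$. As $K$ is compact, we can choose $S$ with $T'\pi|w_2|^2/S<\epsilon$ on $K$. The sum of these two inequalities says that $\Phi(X\times D(r))$ lies in the stated ellipsoid.

By the extension after restriction principle \cite{EH1}, $\Phi$ agrees on $K$ with a compactly supported Hamiltonian diffeomorphism. We recall the reason. The symplectic embeddings
\[
z\mapsto\tau^{-1}\big(\Phi(\tau z)-\Phi(0)\big)+\tau\Phi(0)
\]
of $P$ join $\Phi$ to the linear map $d\Phi(0)$, and the linear symplectic group is connected. So $\Phi$ is isotopic to the inclusion. Since $P$ is simply connected, the isotopy is generated by a Hamiltonian, which we cut off outside a neighborhood of the track of $K$.

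Finally, at least $1+mn$ multiples of the parameters of the ellipsoid are at most $T'$. So (M) and (N) give $\fc_{mn+1}(X\times D(r))\leq T'$, and we let $T'\to T$.
\end{proof}

\section{Equivariant symplectic capacities}

Here we check that the four sequences named in Theorem \ref{thm: main} are normalized. For three of them this is in the literature.

The Ekeland--Hofer capacities are defined on all bounded sets and satisfy (M) by \cite{EH2}. Property (N) is \cite[Proposition 4]{EH2}. For an open set $U$, we define $c_k^{GH}(U)$ as in \cite[Remark 1.3]{GH}, by taking the supremum over the smooth compact star-shaped domains that embed symplectically into $U$. Then (M) is clear, and (N) follows from \cite[Theorem 1.1 and Lemma 2.1]{GH}. The corresponding statements for $c_k$ are recalled below. For $\widehat c_k$ we give a proof that takes only the definition from \cite{LZ}.

\subsection{Capacities from the Chiu--Tamarkin complex}

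We work over $\bQ$, and all functors are derived. An open set $U\subset\bC^n=T^*\bR^n$ has a microlocal kernel $P_U$, which is a complex of sheaves on $\bR^n\times\bR^n\times\bR_t$. For $T\geq0$, let
\[
F_T(U)=\Gamma_c(\Delta\times\{T\},P_U),
\]
where $\Delta$ is the diagonal. This complex carries an $S^1$-action \cite{Z23}. The \emph{fundamental class} is the natural equivariant morphism $\eta_T(U)\colon F_T(U)\to F_T(\bC^n)=\bQ[-n]$.

Write $H^*(BS^1)=\bQ[u]$. The class $\eta_T(U)$ is an element of the $\bQ[u]$-module $H^*C_T(U)$, where $C_T(U)=\Hom_{S^1}(F_T(U),\bQ[-n])$. It also induces a map $H^{*+n}(F_T(U)^{hS^1})\to\bQ[u]$ on homotopy fixed points. Denote the image of this map by $J_T(U)$. The two sequences are
\begin{equation}\label{eq: definitions}
\begin{aligned}
c_k(U)&=\inf\{T\geq0\mid \eta_T(U)\in u^kH^*C_T(U)\},\\
\widehat c_k(U)&=\inf\{T\geq0\mid J_T(U)\subset(u^k)\}.
\end{aligned}
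\end{equation}
The first is denoted by $\overline c_k$ in \cite{Z23}, and the second is defined in \cite[Section 5.1]{LZ}.

We use three facts from Zhang's earlier papers, which build on Chiu's treatment of the ball \cite{Chiu}.

\begin{itemize}
\item[(F1)] An inclusion $U\subset V$ induces an equivariant morphism $F_T(U)\to F_T(V)$. A compactly supported Hamiltonian diffeomorphism $\varphi$ induces an equivariant equivalence $F_T(U)\simeq F_T(\varphi(U))$. Both commute with the fundamental classes. See \cite[Section 2.4]{Z24} and \cite{Z23}.

\item[(F2)] One has $c_k(E(a))=N_k(a)$. This is a case of the formula for convex toric domains \cite[Theorem 3.7]{Z24}, which is transferred to the $S^1$-equivariant capacities in \cite{Z23}.

\item[(F3)] Let $\cS$ be the sheaf quantization of the flow of $\pi|z|^2$ on $\bC$, with time variable $v$. Let $\cT$ be the external product of $n$ copies of $\cS$, convolved in $t$. For an open set $\Omega\subset\bR^n$,
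\[
P_{\mu^{-1}(\Omega)}\simeq\pi_{v,\zeta\,!}\big(\cT\star\bQ_{\{\zeta\in\Omega,\ t+\langle v,\zeta\rangle\geq0\}}\big)[n],
\]
where $\star$ is convolution in $t$ and $\pi_{v,\zeta}$ forgets $v,\zeta\in\bR^n$ \cite[Propositions 2.8 and 3.3]{Z24}. Over $v\leq0$, the proper push-forward of $\cS|_\Delta$ along $\Delta$ is $\cE\boxtimes\bQ_{\{t\geq0\}}$, where
\[
\cE\simeq\bigoplus_{j\geq0}\bQ_{(-j-1,-j]}[-1-2j]
\]
\cite[Propositions 3.9 and 3.11]{Z24}. These two statements are non-equivariant.
\end{itemize}

\subsection{Values on ellipsoids}

\begin{Prop}\label{prop: normalized}
The sequences $(c_k)$ and $(\widehat c_k)$ are normalized.
\end{Prop}

\begin{proof}
If $U\preceq V$, then $\eta_T(U)$ factors through $\eta_T(V)$ by (F1). Each condition in \eqref{eq: definitions} therefore passes from $V$ to $U$, which proves (M). By (F2), it remains to show that $\widehat c_k=c_k$ on ellipsoids.

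We first check that $F_T(E(a))$ has one-dimensional cohomology. Apply (F3) to the open half-space $\Omega=\{\sum_i\zeta_i/a_i<1\}$, and integrate over $\zeta$ first. The set $\{\zeta\in\Omega\mid t+\langle v,\zeta\rangle\geq0\}$ equals $\Omega$ exactly when
\[
v=(\tau/a_1,\dots,\tau/a_n)\quad\text{with}\quad -t\leq\tau\leq0 .
\]
Otherwise it is empty or homeomorphic to a closed half-space, and has no compactly supported cohomology. By proper base change,
\[
F_T(E(a))\simeq\Gamma([-T,0],\cG),
\]
where $\cG$ is the pull-back of $\cE^{\boxtimes n}$ along $\tau\mapsto(\tau/a_1,\dots,\tau/a_n)$. The sheaf $\cG$ is a direct sum of shifted constant sheaves of rank one on intervals $(\alpha,\beta]$ that partition $(-\infty,0]$. The interval containing $-T$ meets $[-T,0]$ in a compact interval. Each of the others meets it in a half-open or empty interval, and contributes nothing. Hence
\[
F_T(E(a))\simeq\bQ[-n-2N],\qquad N=\sum_i\lfloor T/a_i\rfloor .
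\]

The space of automorphisms of this complex is the discrete group $\bQ^\times$, and $BS^1$ is simply connected. So the $S^1$-action is trivial. Thus $H^*C_T(E(a))$ is a shift of $\bQ[u]$, in which $\eta_T=\lambda u^N$ for some $\lambda\in\bQ$. The induced map on homotopy fixed points is multiplication by $\lambda u^N$. Both conditions in \eqref{eq: definitions} now say that $u^k$ divides $\lambda u^N$, so the two infima agree.
\end{proof}

\section{A counterexample to the product formula}

Our examples are unions of two ellipsoids, with the corner rounded as in \cite[Section 7.3]{LZ}. Let $\ell_1,\ell_2$ be linear forms in $\zeta$ with positive coefficients, and let $p\geq1$. Put
\[
h_p=\Big(\frac{\ell_1^{-p}+\ell_2^{-p}}{2}\Big)^{-1/p},\qquad X_p=\{h_p\circ\mu<1\},\qquad X^0=\{\min\{\ell_1,\ell_2\}\circ\mu<1\},
\]
with $h_p(0)=0$. A power mean with negative exponent is concave, so $X_p$ is a bounded smooth concave toric domain. Since $\min\{\ell_1,\ell_2\}\leq h_p\leq2^{1/p}\min\{\ell_1,\ell_2\}$, we have $X_p\subset X^0$, and $E(a)\subset X^0$ implies $E(2^{-1/p}a)\subset X_p$. Therefore, for every normalized sequence,
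\begin{equation}\label{eq: lower}
E(a)\subset X^0\quad\Longrightarrow\quad \fc_i(X_p)\geq2^{-1/p}N_i(a).
\end{equation}

\subsection{The six-dimensional example}\label{section: six}

\begin{proof}[Proof of Theorem \ref{thm: main}]
With $s=\zeta_1+\zeta_2$, take
\[
X^0=\{\zeta_0+s<4\}\cup\{\zeta_0+3s<10\}=E(4,4,4)\cup E(10,\tfrac{10}3,\tfrac{10}3),\qquad X=X_{20}.
\]

\emph{Lower bound.} The two ellipsoids have the following capacities.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
i&1&2&3&4&5\\ \hline
N_i(4,4,4)&4&4&4&8&8\\
N_i(10,\frac{10}3,\frac{10}3)&\frac{10}3&\frac{10}3&\frac{20}3&\frac{20}3&10
\end{array}
\]
Column $i$ contains an entry that is at least $2i$. By \eqref{eq: lower}, $\fc_i(X)\geq2^{-1/20}\cdot2i$ for $0\leq i\leq5$. Also $\fc_j(D(2))=2j$ by (N). Hence
\[
\min_{i+j=5}\{\fc_i(X)+\fc_j(D(2))\}\geq2^{-1/20}\cdot10>\tfrac{19}{2}.
\]

\emph{Upper bound.} We claim that $3\min\{\zeta_0,1\}+2s<9$ on $X^0$. This is clear if $s<3$. If $s\geq3$, then $10-2s\leq4$, so $\zeta_0+s<4$ holds on both ellipsoids, and
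\[
3\zeta_0+2s=3(\zeta_0+s)-s<12-3=9 .
\]
Corollary \ref{coro: upper}, with $n=m=r=2$, $A=1$ and $T=9$, now gives $\fc_5(X\times D(2))\leq9$.

The last assertion of the theorem follows from Proposition \ref{prop: normalized} and the discussion before it.
\end{proof}

\begin{RMK}
The capacities $c_k^{EH}$ and $c_k^{GH}$ are often stated for compact domains. By conformality, they do not change when we replace $X$, $D(2)$ or their product by its closure. So the formula also fails in that setting.
\end{RMK}

\subsection{Families in higher dimensions}\label{section: family}

\begin{proof}[Proof of Theorem \ref{thm: family}]
Put $L=A+m\sigma$ and $T=L+r$. In $\bC^{n+1}$ consider the ellipsoids
\[
E_0=\{\zeta_0+ms<L\},\quad E_1=\{2\zeta_0+ms<L+A\},\quad E_2=\{\zeta_0+(m+1)s<L+\sigma\}.
\]
Their boundaries all pass through $(\zeta_0,s)=(A,\sigma)$, so on each of them $s\geq\sigma$ implies $\zeta_0<A$. Let $X^0=E_1\cup E_2$. A point of $E_0$ lies in $E_2$ if $s<\sigma$, and in $E_1$ if $s\geq\sigma$. Thus $E_0\subset X^0$.

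\emph{Lower bound.} For each $0\leq i\leq k$ we find an ellipsoid $E(a)\subset X^0$ with $N_i(a)+(k-i)r>T$.
\begin{itemize}
\item For $i<mn$ take $E_0$. Here $N_i=\lceil i/n\rceil L/m\geq iL/(mn)$. Since $r>L/(mn)$, we get $N_i+(mn-i)r>L$, as required.
\item For $i=mn$ take $E_1$. Exactly $1+n(m-1)$ multiples of its parameters are less than $L+A$. This is fewer than $mn$ because $n\geq2$. So $N_{mn}+r\geq T+A$.
\item For $i=mn+1$ take $E_2$. Exactly $mn$ multiples of its parameters are less than $L+\sigma$. So $N_{mn+1}\geq L+\sigma>T$.
\end{itemize}
Choose $p$ so large that these finitely many strict inequalities persist when each $N_i$ is multiplied by $2^{-1/p}$, and let $X=X_p$. Then \eqref{eq: lower} gives $\fc_i(X)+\fc_{k-i}(D(r))>T$ for all $i$.

\emph{Upper bound.} By Corollary \ref{coro: upper}, it suffices to check \eqref{eq: criterion} on $X^0$. If $s<\sigma$, its left-hand side is less than $A+r+m\sigma=T$. Suppose that $s\geq\sigma$, so that $\zeta_0<A$. On $E_2$ we then have
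\[
2\zeta_0+ms=\big(\zeta_0+(m+1)s\big)+(\zeta_0-s)<(L+\sigma)+(A-\sigma)=L+A,
\]
and on $E_1$ the same bound holds by definition. Since $r\geq A$, it follows that
\[
(1+r/A)\zeta_0+ms=(2\zeta_0+ms)+(r/A-1)\zeta_0<(L+A)+(r-A)=T.\qedhere
\]
\end{proof}

\end{document}
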